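\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title{Rational homotopy type and category of finite subset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{55R80 (55P62 55M30 54B20)}
\keywords{Finite subset spaces, configuration spaces, Sullivan models,
Lusternik--Schnirelmann category}

\begin{abstract}
Let $\exp_kX$ be the space of non-empty subsets with at most $k$ points
of a finite connected complex $X$. We give an explicit commutative model
for $\exp_kX$, which determines its rational homotopy type for all $X$
and all $k\geq3$. We show that, in contrast to symmetric products, these
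spaces have Lusternik--Schnirelmann category bounded independently of
$k$: it is at most twice that of $X$, and rationally at most $k/(k-1)$
times that of $X$, the latter bound being optimal for every $k$. For
formal $X$ we compute the rational category exactly when $k$ is large,
in terms of products of square-zero classes in $H^*(X;\C)$. This decides
which formal spaces have finite subset spaces that are eventually
rational wedges of spheres. Closed surfaces and complex projective spaces
are among them.
\end{abstract}

\maketitle

\subsection{Introduction}

Given a space $X$, let $\exp_kX$ be the set of subsets of $X$ having
between one and $k$ elements, with the quotient topology from the map
$X^k\to\exp_kX$ that forgets order and repetition. These are the finite
subset spaces of Borsuk and Ulam~\cite{BU}. The homotopy type of
$\exp_kX$ depends only on that of $X$, and the basic problem is to say
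how. Throughout, $X$ is a finite connected cell complex.

Handel~\cite{handel} proved that $\exp_kX\to\exp_{2k+1}X$ is zero on
homotopy groups. Tuffley~\cite{tuffley} proved that $\exp_kX$ is
$(k-2)$--connected, and Mostovoy and Sadykov~\cite{MS} raised this to
$k+m-2$ for $m$--connected $X$, as he had predicted. There are homology
calculations for graphs~\cite{graphs}, for the $2$--sphere and for three
points on a surface~\cite{surfaces}, and for other
spheres~\cite{KS,mostovoy}, and a formula for the Euler
characteristic~\cite{taamallah}. The work closest to ours is that of
F\'elix and Tanr\'e~\cite{FT}, who study $\exp_kX$ rationally by way of
Sullivan models for symmetric products. Our aim is to describe the whole
rational homotopy type, and to find out what happens to its
multiplicative structure as $k$ grows.

Let $A$ be a commutative differential graded algebra (cdga) over $\Q$,
let $\Omega=\Q[t,dt]$, and put
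\[
C_{p,q}(A)=\bigl(A^{\otimes p}\otimes(A\otimes\Omega)^{\otimes q}
\bigr)^{\Sigma_p\times\Sigma_q}.
\]
We call the first $p$ tensor factors \emph{single slots} and the last
$q$ \emph{double slots}. Define $E_k(A)$ to be the subalgebra of
$\prod_{0<p+2q\leq k}C_{p,q}(A)$ consisting of the families $(f_{p,q})$
such that, for $q\geq1$,
\begin{equation}\label{ends.eq}
f_{p,q}\big|_{t_1=0}=f_{p+1,q-1},\qquad
f_{p,q}\big|_{t_1=1}=\mu f_{p+2,q-1}.
\end{equation}
Here $t_1$ is the variable in the first double slot, and $\mu$
multiplies the last two single slots together. A \emph{model} of a space
is a cdga joined by quasi-isomorphisms to its algebra of polynomial
forms.

\begin{theorem}\label{model.th}
If $A$ is a model of $X$ then $E_k(A)$ is a model of $\exp_kX$.
\end{theorem}

For $k\geq3$ the space $\exp_kX$ is simply connected, so the theorem
gives its rational homotopy type whatever the fundamental group of $X$.

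Write $\cat$ for Lusternik--Schnirelmann category, normalised to vanish
on a point, and $\cat_0$ for the category of the minimal Sullivan model.
The symmetric products $\C P^k$ of the $2$--sphere have unbounded
category. On the other hand Tuffley's theorem implies that
$\cat\exp_kX\leq k\dim X/(k-1)$. We show that dimension can be replaced
by category, at the cost of a factor of at most two, and rationally at
no cost.

\begin{theorem}\label{bound.th}
For all $k\geq2$,
\[
\cat\exp_kX\leq\frac{k}{\lceil k/2\rceil}\cat X\leq2\cat X
\qquad\text{and}\qquad
\cat_0\exp_kX\leq\frac{k}{k-1}\cat_0X.
\]
For every $k\geq2$ and $c\geq1$ there is an $X$ with
$\cat X=\cat_0X=c$ and $\cat_0\exp_kX=\lfloor kc/(k-1)\rfloor$.
\end{theorem}

For a particular $X$ the category can be far smaller than this, and for
formal spaces we determine its eventual value. Let $s(X)$ be the largest
$m$ for which there are classes
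$a_1,\ldots,a_m\in H^{\mathrm{even}}(X;\C)$, not necessarily
homogeneous, with
\[
a_1^2=\cdots=a_m^2=0\qquad\text{and}\qquad a_1\cdots a_m\neq0.
\]

\begin{theorem}\label{limit.th}
Suppose that $X$ is formal and not rationally acyclic. For all
sufficiently large $k$, both $\cat_0\exp_kX$ and the rational cup length
of $\exp_kX$ equal $\max\{1,s(X)\}$. In particular, $\exp_kX$ is
rationally a wedge of spheres for all large $k$ if and only if
$s(X)\leq1$.
\end{theorem}

Thus $\C P^n$ has category $n$, but its finite subset spaces are
eventually rational wedges of spheres, while for a compact connected Lie
group of rank $n\geq2$ the eventual category is $\lfloor n/2\rfloor$.
The three theorems are proved in
sections~\ref{model.sec}--\ref{limit.sec}. In
section~\ref{discuss.sec} we deduce the growth rate of the rational
connectivity, give an explicit range for surfaces, and say what remains
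open.

\subsection{Proof of Theorem~\ref{model.th}}
\label{model.sec}

We may take $X$ to be the realisation of a finite simplicial set $K$.
Then $\exp_kX$ is the realisation of the simplicial set $\exp_kK$
obtained by applying $\exp_k$ in each degree (see~\cite{tuffley}). The
idea is to replace the relation $x=2x$, which turns divisors into
subsets, by a path.

Let $M(K)$ be the free commutative simplicial monoid on
$K\amalg(K\times\Delta^1)$, subject to $(x,0)=x$ and $(x,1)=2x$. In each
degree it is freely generated by the simplices of $K$, to which we give
weight one, and the pairs $(x,t)$ with $t$ non-constant, to which we give
weight two. Simplicial operators do not raise weight, so the non-zero
elements of weight at most $k$ form a simplicial set $M_k(K)$. Recording
which simplices of $K$ occur defines the support map
$M_k(K)\to\exp_kK$.

\begin{lemma}\label{support.lem}
The support map is a weak equivalence.
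\end{lemma}

\begin{proof}
We first show that $M_w=M_w(\mathrm{point})$ is contractible for
$w\geq1$. The space $M_1$ is a point. The $q$th symmetric power of
$\Delta^1$ is the simplex $\{0\leq t_1\leq\cdots\leq t_q\leq1\}$, and
$M_w$ is built from $M_{w-1}$ by attaching this simplex along its faces
$t_1=0$ and $t_q=1$, for $q=0,1,\ldots,\lfloor w/2\rfloor$ in turn. The
first two steps add a new vertex and an edge joining it to $M_{w-1}$.
For $q\geq2$ the union of the two faces is contractible, so the later
steps do not change the homotopy type.

Now $M_k(K)$ is the diagonal of the bisimplicial set
$n\mapsto M_k(K_n)$, so it suffices to treat discrete $K$. The preimage
of a subset $S$ is then the union of the products
$\prod_{x\in S}M_{w_x}$ with $w_x\geq1$ and $\sum w_x\leq k$. Every
intersection of such products is another one, and so is contractible.
Hence the union is contractible.
\end{proof}

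Let $\Omega_0\subset\Omega$ consist of the forms restricting to zero at
$t=0$ and $t=1$, and set
\[
L_{p,q}=\bigl(A^{\otimes p}\otimes(A\otimes\Omega_0)^{\otimes q}
\bigr)^{\Sigma_p\times\Sigma_q}.
\]
Decompose each double slot using
$\Omega=\Q(1-t)\oplus\Q t\oplus\Omega_0$, and let
$f^\circ_{p,q}\in L_{p,q}$ be the component of $f_{p,q}$ that lies in
$\Omega_0$ in all of them. The conditions~\eqref{ends.eq} say exactly
that the other components are obtained from the $f^\circ_{p',q'}$ with
$q'<q$ by converting single slots into double slots, using the rules
\begin{equation}\label{rules.eq}
a\mapsto a\otimes(1-t),\qquad a\otimes a'\mapsto aa'\otimes t.
\end{equation}
The $f^\circ_{p,q}$ may therefore be chosen freely. It follows that the
filtration of $E_k(A)$ by the least $q$ for which some $f_{p,q}\neq0$ has
quotients $\bigoplus_pL_{p,q}$, which we call its \emph{layers}. Since
taking invariants is exact over $\Q$, we see that $E_k$ preserves
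quasi-isomorphisms.

\begin{proof}[Proof of Theorem~\ref{model.th}]
By the last remark we may take $A=A_{PL}(K)$. An element of $E_k(A)$
gives invariant forms on the simplicial sets
$K^p\times(K\times\Delta^1)^q$, and by~\eqref{ends.eq} these descend to
the quotient $M_k(K)$ of their disjoint union. This defines a cdga map
$E_k(A)\to A_{PL}(M_k(K))$.

Filter $M_k(K)$ by the number of generators of weight two. The $q$th
stage is obtained from the previous one by attaching, for each $p$, the
orbit set of $K^{p+q}\times(\Delta^1)^q$ under
$\Sigma_p\times\Sigma_q$, along the part lying over the boundary of the
cube. On layers our map is thus the invariant part of the K\"unneth map
\[
A^{\otimes p}\otimes(A\otimes\Omega_0)^{\otimes q}\longrightarrow
A_{PL}\bigl(K^{p+q}\times(\Delta^1)^q,\,
K^{p+q}\times\partial(\Delta^1)^q\bigr).
\]
This is a quasi-isomorphism, and Lemma~\ref{support.lem} completes the
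proof.
\end{proof}

Note that the projection $E_k(A)\to C_{k,0}(A)\subseteq A^{\otimes k}$
models the quotient map $X^k\to\exp_kX$.

To calculate with $E_k(A)$ we use a smaller chain complex. Suppose that
$A$ is finite dimensional with zero differential, and has a second
non-negative algebra grading, called \emph{length}, whose zero part is
$\Q$. Choose a bihomogeneous basis $e_v$ with $e_0=1$. Let $P$ be the
free graded commutative algebra on generators $\tau,x_v,y_v$, of
homological degrees $0,|e_v|,|e_v|+1$ and weights $1,1,2$. We give $x_v$
and $y_v$ the length of $e_v$, and $\tau$ length zero. In $P\otimes A$
consider the even element $\xi=\sum x_ve_v$ and the odd element
$\eta=\sum y_ve_v$, and define a derivation $\partial$ of $P$ by
\[
\partial\tau=0,\qquad\partial\xi=0,\qquad\partial\eta=\xi^2-\tau\xi.
\]
It preserves weight and length. Write $P_k$ for the part of weight $k$.
Setting $\tau=0$ gives the Chevalley--Eilenberg complex familiar from the
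study of unordered configuration spaces~\cite{getzler,FTh,knudsen}.

Pair $f\in E_k(A)$ with a monomial
$\tau^{k-p-2q}x_{v_1}\cdots x_{v_p}y_{v_{p+1}}\cdots y_{v_{p+q}}$ by
integrating $f_{p,q}$ over the $q$--cube and taking the coefficient of
$e_{v_1}\otimes\cdots\otimes e_{v_{p+q}}$, with the usual signs. By
Stokes' theorem and~\eqref{ends.eq} this gives a chain map
\begin{equation}\label{pair.eq}
E_k(A)\longrightarrow(P_k/\Q\tau^k)^*.
\end{equation}
It is a quasi-isomorphism on each layer, because $\Omega_0$ is the direct
sum of $\Q\,dt$ and an acyclic complex. So it is a quasi-isomorphism.

The part of $P$ of length zero is $\Q[\tau,x_0]\otimes\Lambda[y_0]$,
with homology
\[
R=\Q[\tau,x_0]/(x_0^2-\tau x_0).
\]
Since $P$ is a free extension of this subalgebra, the map from $P$ to
$\bar P=P/(y_0,\partial y_0)$ is a quasi-isomorphism. The rest of the
homology is controlled by the next lemma.

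\begin{lemma}\label{tau.lem}
Multiplication by $\tau^2$ annihilates the homology of $P$ in positive
length.
\end{lemma}

\begin{proof}
Let a prime denote the derivation of $P\otimes A$ that multiplies each
$e_v$ by its length. Then $\partial\eta'=(2\xi-\tau)\xi'$, and also
$(2\xi-\tau)^2=\tau^2+4\,\partial\eta$. Define an odd derivation $\iota$
of $P$ by
\[
\iota\tau=0,\qquad\iota\xi=(2\xi-\tau)\eta'-4\eta\xi',\qquad
\iota\eta=-4\eta\eta'.
\]
We compute
\begin{align*}
\partial\iota\xi&=(2\xi-\tau)^2\xi'-4(\partial\eta)\xi'=\tau^2\xi',\\
\iota\partial\eta&=(2\xi-\tau)\,\iota\xi
 =(\tau^2+4\,\partial\eta)\eta'-4\eta\,\partial\eta'
 =\tau^2\eta'-\partial\iota\eta.
\end{align*}
So the derivation $\partial\iota+\iota\partial$ multiplies each
generator, and hence each monomial, by $\tau^2$ times its length.
\end{proof}

\subsection{Proof of Theorem~\ref{bound.th}}
\label{bound.sec}

The integral bound is proved geometrically, from Tuffley's theorem for
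graphs, and the rational bound is read off from the model.

\begin{proof}[Proof of the integral bound]
Let $c=\cat X$ and fix a basepoint $*$. Choose an open cover
$U_0,\ldots,U_c$ of $X$, a homotopy from each inclusion $U_j\to X$ to the
constant map at $*$, and a subordinate partition of unity
$u\colon X\to\Delta^c$. Let $\Gamma$ be the graph with vertices $v,v_*$
joined by $c+1$ edges, numbered from $0$ to $c$. For a face $\sigma$ of
$\Delta^c$ let $\Gamma_\sigma$ be the union of the edges numbered by the
vertices of $\sigma$. If $u(x)$ is interior to $\sigma$, the tracks of
$x$ under the homotopies give a map $g_x\colon\Gamma_\sigma\to X$ with
$g_x(v)=x$ and $g_x(v_*)=*$, and $g_x(\gamma)$ is jointly continuous in
$x$ and $\gamma$.

For $t\in[0,1]$ define $\psi_t\colon\Delta^c\to\Gamma$ by sending a
point with a barycentric coordinate $u_j\geq\frac12$ to the point of the
$j$th edge at distance $t(2u_j-1)$ from $v$, and all other points to
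$v$. Then $\psi_t(\sigma)\subseteq\Gamma_\sigma$, the map $\psi_0$ is
constant at $v$, and $\psi_1$ takes vertices to $v_*$.

We claim that there is a homotopy $h_t\colon\Delta^c\to\exp_{c+2}\Gamma$
from $\{\psi_1\}$ to $\{v_*\}$, whose values on each $\ell$--dimensional
face $\sigma$ lie in $\exp_{\ell+2}\Gamma_\sigma$ and have at most
$2\ell$ points other than $v_*$. On vertices take it to be constant. On
an edge $\psi_1$ is a loop $\alpha$ at $v_*$; put
$\beta=\{\alpha,v_*\}$. Reparametrising the two copies of $\alpha$
separately deforms both $\{\alpha\}=\{\alpha,\alpha\}$ and
$\beta=\{\alpha,\alpha,v_*\}$ into the concatenation $\beta\cdot\beta$,
through sets with at most two points other than $v_*$. So $\beta$ and
$\{\alpha\}$ are both null-homotopic through such sets. For $\ell\geq2$
we must fill an $\ell$--sphere in $\exp_{\ell+2}\Gamma_\sigma$. This
space is $\ell$--connected~\cite{graphs,tuffley}, and
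$\ell+2\leq2\ell$, so the claim follows.

Put $m=\lceil k/2\rceil-1$ and $N=\lfloor kc/(m+1)\rfloor+1$. We use the
$N$--fold Alexander--Whitney diagonal of $\Delta^c$, which is defined as
follows. Given $x$, cut $[0,N]$ into consecutive intervals of lengths
$Nu_0(x),\ldots,Nu_c(x)$, and for $1\leq i\leq N$ let
$a_i(x)\in\Delta^c$ list the lengths of their intersections with
$[i-1,i]$. The point $a_i(x)$ lies in every face containing $u(x)$. Let
$\ell_i(x)$ be the dimension of the smallest face containing $a_i(x)$.
This is the number of distinct cut points in $(i-1,i)$, so
$\sum_i\ell_i(x)\leq c$. Each $\ell_i$ is lower semicontinuous, and
therefore the sets
\[
F_i=\Bigl\{S\in\exp_kX:\sum_{x\in S}\ell_i(x)\leq m\Bigr\}
\]
are closed. They cover $\exp_kX$ because $N(m+1)>kc$. The homotopy
$S\mapsto\{g_x\psi_ta_i(x):x\in S\}$, followed by
\[
S\mapsto\bigcup_{x\in S}g_x\bigl(h_ta_i(x)\bigr),
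\]
contracts $F_i$ to $\{*\}$ through sets of at most $k$ points, since in
the second stage there are at most $2m+1\leq k$. As $\exp_kX$ is a
compact polyhedron, closed covers compute its
category~\cite[Theorem~1.10]{CLOT}, and so $\cat\exp_kX\leq N-1$.
\end{proof}

We recall some standard facts~\cite{FHT,FHT2}. The category of a
cohomologically connected cdga is that of its minimal model $\Lambda V$.
It is at most $c$ if and only if the projection
$\Lambda V\to\Lambda V/\Lambda^{>c}V$ factors as a map with a left
inverse followed by a quasi-isomorphism. Category does not increase on
passing to a retract. It is at most $m$ if some quasi-isomorphism out of
$\Lambda V$ kills $\Lambda^{>m}V$, and in particular if there is a model
whose augmentation ideal has zero $(m+1)$st power. Finally $\cat_0$ lies
between rational cup length and $\cat$, and a simply connected finite
complex has $\cat_0\leq1$ if and only if it is rationally a wedge of
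spheres.

\begin{proof}[Proof of the rational bound]
Let $\Lambda V$ be the minimal model of $X$ and let $c=\cat_0X$, which
we may assume is positive. Since $E_k$ is a functor preserving
quasi-isomorphisms, $E_k(\Lambda V)$ is a retract of a cdga
quasi-isomorphic to $E=E_k(\Lambda V/\Lambda^{>c}V)$. So it suffices to
bound the category of $E$.

Grade $E$ by \emph{level}, the total word length in $V$ plus the number
of factors $dt$. This is an algebra grading, and in $C_{p,q}$ the level
is at most $c(p+q)+q\leq ck$. The differential of $E$ strictly raises
level. Let $d_1$ be the part that raises it by one, and let $\delta$ be
the part of $d_1$ coming from $\Omega$.

We show that $H(E,\delta)$ is $\Q$ in level zero and vanishes in levels
$1,\ldots,k-2$. With its differential forgotten,
$\Lambda V/\Lambda^{>c}V$ is a directed union of finite dimensional
subalgebras graded by word length, so it is enough to check this for the
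corresponding complexes $\bar P_k/\Q\tau^k$. Level zero is clear. A basis
of $\bar P$ is given by the elements $\tau^ix_0^\epsilon z$, where
$\epsilon\in\{0,1\}$ and $z$ is a monomial in the $x_v$ and $y_v$ with
$v\neq0$. The weight of $z$ is at most its level. Hence for $j\geq k$
the map $\tau\colon\bar P_j\to\bar P_{j+1}$ is bijective in levels at
most $k-1$, and so induces an isomorphism on homology in levels at most
$k-2$. The claim now follows from Lemma~\ref{tau.lem}. Filtering by word
length, we see that it holds for $H(E,d_1)$ as well.

In level $k-1$ choose a graded complement to the image of $d_1$, and let
$I$ be the sum of this complement and all higher levels. Then $I$ is a
subcomplex, and it is closed under multiplication since $2(k-1)\geq k$.
The quotient $E/(\Q\oplus I)$ is acyclic for $d_1$, and hence acyclic.
Thus $\Q\oplus I\to E$ is a quasi-isomorphism, and $I^{m+1}=0$ as soon
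as $(m+1)(k-1)>ck$.
\end{proof}

\begin{proof}[Proof of optimality]
Let $a$ generate $H^2(S^2;\Q)$. There is a cocycle in $E_k(H^*(S^2;\Q))$
whose only non-zero components are
\[
f_{k,0}=\sum_{j=1}^ka^{\otimes(j-1)}\otimes1\otimes a^{\otimes(k-j)},
\qquad f_{k-2,1}=f_{k-1,0}=2a^{\otimes(k-1)}.
\]
Its class $\zeta\in H^{2k-2}(\exp_kS^2;\Q)$ pulls back to $f_{k,0}$ on
$(S^2)^k$. Now put $N=\lfloor kc/(k-1)\rfloor$, and let $X$ be the
$2c$--skeleton of $(S^2)^N$. Cup length and dimension give
$\cat X=\cat_0X=c$. Let $\zeta_1,\ldots,\zeta_N$ be the pullbacks of
$\zeta$ to $\exp_kX$ under the projections. On $X^k$ their product is a
sum of monomials with positive coefficients, one for each way of choosing
an omitted factor $j(i)\in\{1,\ldots,k\}$ for every $\zeta_i$. The
monomial is non-zero when every $j$ is chosen at least $N-c$ times, and
this can be arranged because $k(N-c)\leq N$. So $\exp_kX$ has cup length
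at least $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{limit.th}}
\label{limit.sec}

Let $H=H^*(X;\Q)$, with length equal to degree. By formality and
Theorem~\ref{model.th}, $E_k(H)$ is a model of $\exp_kX$. Put
$m=\max\{1,s(X)\}$.

\begin{proof}[Proof of the lower bound]
If $a\in H^{\mathrm{even}}(X;\C)$ has square zero, then setting
$f_{k,0}=a^{\otimes k}$ and all other components zero defines a cocycle
$u_a\in E_k(H)\otimes\C$. Clearly $u_au_b=u_{ab}$, and $u_a$ is not exact
if $a\neq0$, as its image in $H^{\otimes k}\otimes\C$ is non-zero. So the
cup length of $\exp_kX$ is at least $s(X)$, for every $k$.

If $s(X)=0$ then $H^{\mathrm{even}}=\Q$, so there are classes of odd
degree, and we must show that $\exp_kX$ is not rationally acyclic.
Whenever $H^{\mathrm{odd}}\neq0$, let $e$ be a non-zero class of least
odd degree. It is indecomposable, so $\Q\oplus\Q e$ is a retract of $H$.
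For this algebra $\bar P=R\otimes\Lambda[x]\otimes\Q[y]$, with
$\partial y=(2x_0-\tau)x$. Its homology in positive length is free over
$R/(2x_0-\tau)=\Q[\tau]/(\tau^2)$ on the classes $xy^j$, $j\geq0$.
Consequently
\begin{equation}\label{odd.eq}
H^{|e|+j(|e|+1)}(\exp_kX;\Q)\neq0\qquad\text{for }
j=\lfloor(k-1)/2\rfloor.\qedhere
\end{equation}
\end{proof}

For the upper bound, consider the ideal of $H\otimes\C$ generated by the
even classes of square zero. It is stable under field automorphisms of
$\C$ and under rescaling by degree, so it equals $J\otimes\C$ for a
graded ideal $J\subset H$. By definition $J^{m+1}=0$. We will show that
the minimal model of $\exp_kX$ can be represented by elements lying in
$J$, or containing $dt$, in all but a bounded number of slots.

Say that an entry in a single slot has \emph{size} one if it lies in
$J$, and size zero otherwise. The size of an entry in a double slot is
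the largest $i\in\{0,1,2\}$ such that it lies in
\[
J^i\otimes\Omega+H\,dt,\qquad\text{where }J^0=H.
\]
The size of a pure tensor is the sum of the sizes of its entries, so it
is at most $p+2q$. An element $f\in E_k(H)$ has \emph{defect at most $D$}
if every $f_{p,q}$ is a sum of pure tensors of size at least $k-D$. These
elements form a subcomplex, which is zero when $D<0$. We make two
observations.
\begin{enumerate}
\item\label{add.obs}
If $f$ and $f'$ have defects at most $D$ and $D'$, then $ff'$ has defect
at most $D+D'$.
\item\label{zero.obs}
If $(m+1)D<k/2$, then any product of $m+1$ elements of defect at most
$D$ is zero.
\end{enumerate}
For the first, the product of entries of sizes $i$ and $i'$ has size at
least $i+i'-1$ in a single slot, and at least $i+i'-2$ in a double slot.
For the second, take $m+1$ pure tensors of type $(p,q)$ and size at least
$k-D$. The number of slots in which one of them has less than full size
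is at most
\[
(m+1)\bigl(D-(k-p-2q)\bigr)<k/2-(k-p-2q)\leq p+q.
\]
So there is a slot in which all have full size. The product in that slot
lies in $J^{m+1}=0$ if it is single. If it is double, then at most one
factor can contribute $dt$, and the product lies in
$J^{2m}\otimes\Omega=0$.

Write $E_k(H)=E_k(\Q)\oplus E_k^+$, where $E_k^+$ is the part of
positive length. The subalgebra $\Q\oplus E_k^+$ is again a model of
$\exp_kX$. The main step is the following lemma, which is in the spirit
of Levin's work on large powers of the maximal ideal of a local
ring~\cite{levin}.

\begin{lemma}\label{defect.lem}
There is an $r\geq1$, independent of $k$ and $D\geq-1$, with the
following property. If $f\in E_k^+$ and $df$ has defect at most $D$, then
$f$ differs by a coboundary from an element of $E_k^+$ of defect at most
$D+r$.
\end{lemma}

\begin{proof}
Choose the basis $e_v$ to contain a basis of $J$, and call $x_v$
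\emph{outer} if $e_v\notin J$. Let $F^D\subseteq P$ be spanned by the
monomials having at least $D$ factors that are $\tau$ or outer variables.
This is a subcomplex.

The rules~\eqref{rules.eq} do not decrease size, and neither does the
projection $\Omega\to\Omega_0$. So $f$ has defect at most $D$ if and only
if every $f^\circ_{p,q}$ is a sum of pure tensors of size at least $k-D$.
The splitting of $H\otimes\Omega_0$ into $H\,dt$ and a contractible
complex also respects size. Arguing layer by layer, we find
that~\eqref{pair.eq} restricts to a quasi-isomorphism from the elements
of defect at most $D$ to the annihilator of $F^{D+1}$. Hence the quotient
of $E_k^+$ by its elements of defect at most $D$ is quasi-isomorphic to
the dual of the positive length part of $F^{D+1}\cap P_k$. It therefore
suffices to find $r$ such that $F^{D+r}\to F^D$ is zero on homology in
positive length, for all $D\geq0$.

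Let $S$ be the polynomial ring on $\tau$ and the even outer variables,
and let $\mm$ be the ideal they generate. Odd variables occur at most
once in a monomial, so
$F^{D+\dim H}\subseteq\mm^DP\subseteq F^D$. We may thus replace $F^D$ by
$\mm^DP$.

Let $T$ be the positive length part of $H_*(P)$. We claim that a power of
$\mm$ annihilates $T$. Let $\xi_{\mathrm{ev}}=\sum x_ve_v$, summed over
the $e_v$ of even degree. The coefficients of $\xi_{\mathrm{ev}}^2$ cut
out the cone of even square-zero classes, and every even outer variable
$x_v$ vanishes on this cone. By the Nullstellensatz a power of $x_v$ lies
in the ideal generated by these coefficients. They are congruent to
coefficients of $\partial\eta$ modulo the ideal generated by $\tau$ and
the odd $x_v$. The coefficients of $\partial\eta$ act as zero on $T$, and
that ideal acts nilpotently by Lemma~\ref{tau.lem}. The claim follows.

Call a graded $S$--module $G$ \emph{good} if there is an $r_0$ such that
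\[
\Tor_i^S(\mm^{D+r_0},G)\longrightarrow\Tor_i^S(\mm^D,G)
\]
vanishes in positive length for all $i,D\geq0$. The long exact sequence
shows that extensions of good modules are good. Modules annihilated by
$\mm$ are good with $r_0=1$, because $\mm^D$ has a linear resolution, so
that $\Tor_i^S(\mm^D,\Q)$ is concentrated in polynomial degree $D+i$.
Hence $T$ is good. The quotient $R=H_*(P)/T$ lies in length zero, so in
positive length
\[
\Tor_i^S(\mm^D,R)\cong\Tor_{i+1}^S(S/\mm^D,R)\qquad\text{for all }
i\geq0.
\]
The Artin--Rees lemma, applied to the differentials in a finite free
resolution of $R$, shows that the maps
$\Tor_{i+1}^S(S/\mm^{D+r_0},R)\to\Tor_{i+1}^S(S/\mm^D,R)$ vanish for some
$r_0$ independent of $D$. So $R$ is good, and therefore $H_*(P)$ is good.

Finally, grading $P$ by the number of $y$'s makes it a bounded below
complex of free $S$--modules, and there is a spectral sequence
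\[
\Tor_i^S(\mm^D,H_q(P))\Longrightarrow H_{i+q}(\mm^DP).
\]
It has at most $\dim H+2$ non-zero columns. In positive length, lowering
$D$ by $r_0$ induces zero on the $E^2$ page, and so lowers the filtration
on the abutment. Doing this $\dim H+2$ times induces zero on the
abutment.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $n=\dim X$ and $k\geq3$. We build the minimal model
$\phi\colon\Lambda V\to\Q\oplus E_k^+$ degree by degree in the usual way.
By Tuffley's theorem $V$ starts in degree $k-1$, so the number
\[
\nu(v)=\frac{|v|-1}{k-2}
\]
is at least one for each generator $v$. We claim that $\phi(v)$ can be
chosen to have defect at most $r(2\nu(v)-1)$.

If $v$ is added to represent a cohomology class, this follows from
Lemma~\ref{defect.lem} with $D=-1$. Otherwise $dv$ is a sum of products
$v_1\cdots v_j$ of earlier generators with $j\geq2$, and $\phi(v)$ may be
any primitive of $\phi(dv)$. For each such product
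$\sum|v_i|=|v|+1$, and so $\sum\nu(v_i)\leq\nu(v)$. By induction and
observation~(\ref{add.obs}), $\phi(dv)$ has defect at most
$r(2\nu(v)-2)$. Lemma~\ref{defect.lem} then provides a primitive of the
required defect.

Now $E_k(H)$ vanishes above degree $nk$, so either $\phi(v)=0$ or
$\nu(v)\leq nk/(k-2)\leq3n$. Thus every $\phi(v)$ has defect at most
$6nr$. If $k>12nr(m+1)$, observation~(\ref{zero.obs}) shows that $\phi$
kills $\Lambda^{>m}V$, and hence $\cat_0\exp_kX\leq m$.
\end{proof}

\subsection{Discussion}
\label{discuss.sec}

The connectivity bounds of~\cite{tuffley,MS} grow with slope one in $k$,
whatever the space. Lemma~\ref{defect.lem} identifies the true rational
slope for each formal space.

\begin{corollary}
Let $X$ be formal and not rationally acyclic. Let $\lambda$ be the least
of the following numbers: the degrees of the non-zero homogeneous
square-zero classes in $H^{\mathrm{even}}(X;\C)$, and the numbers
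$(i+1)/2$ for odd $i$ with $H^i(X;\Q)\neq0$. As $k\to\infty$, the first
non-zero rational homotopy group of $\exp_kX$ lies in degree
$\lambda k+O(1)$.
\end{corollary}

\begin{proof}
By the Hurewicz theorem we may work with cohomology. The classes $u_a$
and those of~\eqref{odd.eq} give the upper bound. Conversely, by
Lemma~\ref{defect.lem} every non-zero reduced class has a representative
that pairs non-trivially with a monomial of $P_k$ outside $F^r$. All but
boundedly many factors of such a monomial are even variables, of the form
$x_v$ with $e_v\in J$ or $y_v$ with $|e_v|$ odd. The lowest homogeneous
component of a square-zero class has square zero, so $J$ starts in degree
at least $\lambda$. Each of these factors therefore has degree at least
$\lambda$ times its weight.
\end{proof}

For $\C P^n$, for instance, the slope is $2\lfloor n/2\rfloor+2$.

When $s(X)\leq1$ and $k$ is large, Theorem~\ref{limit.th} says that the
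rational homotopy Lie algebra of $\exp_kX$ is free on the desuspension of
$H_{>0}(P_k)$. All the rational homotopy groups are then determined by
one finite chain complex. We have not estimated $r$ in general, but for a
closed orientable surface of genus $g$ one can see directly that
$k\geq2g+9$ is large enough.

Indeed, $\exp_kX$ is then $(k-2)$--connected of dimension $2k$, so it is
formal by~\cite[Corollary~5.16]{HS}, and we need only show that cup
products vanish. Its cohomology ring is graded by the number $q$ of
factors $dt$. A product of reduced classes has degree at least $2k-2$,
and monomials of $P_k$ in these degrees have $q\leq1$, since the variable
$y_v$ of degree three has square zero. So the factors of a non-zero
product, taken homogeneous, have $q\leq1$ and degree at most $k+1$. There
are only $2g$ variables $x_v$ of degree one, so a basis element
$x_0^\epsilon z$ of $\bar P$ with these properties has weight at most
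$2+g+(k+1)/2\leq k-2$. The corresponding cycles in $\bar P_k$ are
therefore $\tau^2$ times cycles, and they bound by Lemma~\ref{tau.lem}.

Two questions remain open. We do not know whether formality is needed in
Theorem~\ref{limit.th}. Also, the integral bound in
Theorem~\ref{bound.th} agrees with the rational one for $k=2$ and $3$,
where it is therefore optimal, but for larger $k$ there is a gap. The
loss comes from contracting many points at once, and we expect that it
can be avoided.

\begin{conjecture}
For every finite connected complex $X$ and every $k\geq2$ we have
$\cat\exp_kX\leq k\cat X/(k-1)$.
\end{conjecture}

We end with an example showing that complex coefficients are essential in
the definition of $s(X)$, even though Theorem~\ref{limit.th} concerns
rational invariants. The manifold $X=\C P^2\#\C P^2$ is formal, and its
cohomology is generated by classes $a,b$ of degree two with $a^2=b^2$ and
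$ab=0$. The intersection form is definite, so every real class of square
zero lies in the top degree, and any two have zero product. However
$(a\pm ib)^2=0$, while $(a+ib)(a-ib)=2a^2\neq0$, and so $s(X)=2$. The
finite subset spaces of $\C P^2$ are eventually rational wedges of
spheres, but those of $\C P^2\#\C P^2$ never are, and their rational
category is eventually exactly two.

\end{document}
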